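\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\begin{document}
\title{A stopping rule for the bisimulation problem for equational graphs of
finite out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of S\'enizergues's theorem that
bisimilarity is decidable for equational graphs of finite out-degree.
The graphs are first translated into terms of a first-order grammar.
We then exhibit a \emph{stopping rule}: an explicit inequality which holds for
all large $k$, and which guarantees that the $k$-th approximant of bisimilarity
is exact on the input.
\end{abstract}

\section{Introduction}
\subsection{Motivations}

\subsubsection{Processes}
For finitely branching processes, bisimilarity \cite{Mil89} is the intersection
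of the relations $\sim_k$ (``$k$ steps can be matched''), and each of these is
easy to test. The difficulty is to know at which $k$ one may stop. For finite
systems Moore's argument \cite{Moo56} gives the answer: once the partition has
failed to split, it never splits again. We give an answer of the same kind for
pushdown processes.

\subsubsection{Infinite graphs}
Equational graphs are those defined by finite systems of hyperedge-replacement
equations \cite{Cou89}. S\'enizergues \cite{Sen98,Sen05} proved that
bisimilarity is decidable for the rooted ones of finite out-degree. They
correspond to pushdown automata whose $\epsilon$-moves are deterministic and
popping.

\subsubsection{Formal languages}
His theorem contains the decidability of equivalence for deterministic pushdown
automata \cite{Sen01,Sti01}. The general problem is Ackermann-complete
\cite{Jan14h,JS19}, and we make no attempt to keep constants small.

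\subsubsection{Earlier proofs}
The proof in \cite{Sen05} builds a complete deduction system for vectors of
boolean series, using strategies parametrized by oracles. Stirling \cite{Sti00}
treated automata without $\epsilon$-moves, and Fu \cite{Fu} proposed an approach
to strong bisimilarity through finite generating trees.

The simplest proofs of the full theorem known to us are due to Jan\v{c}ar, and
they are the closest to ours. The first \cite{Jan14} uses a Prover--Refuter game
and a finite basis. The second \cite{Jan21}, on which the algorithm of
\cite{JS19} rests, bounds the length of an optimal play of the bisimulation
game. It rewrites the whole play by repeated balancing, assembles the pivots of
these balancings into a path, decomposes that path, and adds up estimates for
the pieces. A search through candidate bases then makes the bound effective.

We keep the two elementary operations of these proofs, elimination and
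balancing. The global analysis of plays is replaced by one lemma
(Lemma~\ref{descent}), and no deduction system or basis is needed.

\subsection{Results}
From a first-order grammar we compute an integer $n$ and functions $f_k$, where
$f_k$ is read off from $\sim_1,\ldots,\sim_k$ on finite sets of terms. We prove
the following.

\smallskip\noindent
{\bf Theorem \ref{stop}}:
{\em If $f_k^{\,n+1}(t)<k$, then $\sim_k$ coincides with bisimilarity on the
terms of size at most $t$.}

\smallskip\noindent
{\bf Theorem \ref{main}}:
{\em One can decide whether two rooted equational 1-graphs of finite out-degree
are bisimilar.}

\smallskip\noindent
Theorem~\ref{main} is the main theorem of \cite{Sen05}. That paper also proves
the completeness of its deduction systems, which we neither use nor reprove.
No result from the literature is assumed below.

\subsection{Main tools}
Items 1--4 are taken from earlier work. Items 5--7 are, as far as we know, new
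in this setting.
\begin{enumerate}
\item \emph{First-order grammars}, with regular terms and equivalence levels, as
in \cite{Jan14,Jan21}. Their link with equational graphs is due to Caucal
\cite{Cau95}.
\item \emph{Elimination} of a variable (Lemma~\ref{elim}). This is a step of the
triangulation of \cite{Sen01,Sen05}, which builds on work of Meitus. We use it
in the form of \cite{Jan21}, and iterate it along a growing scale of sizes, as
is done there.
\item \emph{Balancing} (Lemma~\ref{balance}). This is the strategy $T_B$ of
\cite{Sen01,Sen05}, as reworked in \cite{Sti01,Jan14,Jan21}. The precaution of
waiting before changing sides comes from the same sources.
\item Watching the returns of a path to a set of subterms, and arguing about the
least level not yet detected \cite{Jan21}.
\item A \emph{local} statement in place of a bound on plays. We only show that a
level $k$ cannot appear just after a long run of unused levels. One substitution
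then serves for the whole argument, and no pieces have to be counted.
\item An \emph{extremal choice}. Lemma~\ref{descent} picks a largest integer and
balances once, instead of constructing and decomposing a rewritten play.
\item The \emph{stopping rule}, whose correctness is an induction on $k$.
\end{enumerate}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries}
\subsection{Graphs}
Fix a finite alphabet $X$. A \emph{graph} consists of vertices and of a set of
edges $(v,a,v')$ with $a\in X$. An \emph{$m$-graph} has in addition a sequence
of $m$ vertices, its \emph{sources}. A 1-graph is \emph{rooted} if all its
vertices are reachable from the source. \emph{Finite out-degree} means that
finitely many edges leave each vertex.

\subsubsection{Bisimulations}
A relation between the vertices of two graphs is a \emph{bisimulation} if, for
every related pair, each edge leaving one vertex is matched by an edge with the
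same letter leaving the other, the two targets being related. Two rooted
1-graphs are \emph{bisimilar} if some bisimulation relates their sources. (In
\cite{Sen05} the relation must also be total on both sides; for rooted graphs
this is automatic.)

\subsubsection{Equational graphs}
A \emph{system of graph equations} has finitely many unknowns $u$, each with a
type $m(u)\ge0$ and a right-hand side $K_u$. The latter is a finite $m(u)$-graph
with finitely many additional \emph{hyperedges}. A hyperedge is labelled by an
unknown $w$ and has a sequence of $m(w)$ vertices. Sequences of sources or of
vertices may contain repetitions.

The solution $\Gamma_u$ is built from a first copy of $K_u$, which provides the
sources. For every hyperedge of every copy, labelled $w$ say, one adds a new
copy of $K_w$ and identifies its $j$-th source with the $j$-th vertex of the
hyperedge, for each $j$. In the limit only the $X$-labelled edges are kept.
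The graphs $\Gamma_u$ are called \emph{equational}, and they are given to
algorithms by their systems.

\subsection{First-order grammars}
Take a finite set of \emph{nonterminals}, each with an arity $\ge0$, and
variables $x_1,x_2,\ldots$\,. A \emph{term} is a finite or infinite ordered tree
over these symbols with finitely many distinct subterms. Their number is the
\emph{size} $|T|$ of the term. Thus a term of size $s$ is the unfolding of a
graph with $s$ nodes, and this is how terms are represented. The \emph{children}
of $A(S_1,\ldots,S_m)$ are the $S_i$; they are its subterms of depth $1$.

Substitutions are written on the right, and $[x/R]$ replaces $x$ by $R$. If the
variables of $G$ are among $x_1,\ldots,x_m$, then $G(V_1,\ldots,V_m)$, or
$G(\vec V)$, is the result of replacing each $x_i$ by $V_i$. Clearly
\begin{equation}\label{size}
|G(V_1,\ldots,V_m)|\le |G|+\textstyle\sum_i|V_i|,\qquad |G[x/R]|\le |G|+|R|.
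\end{equation}

A \emph{first-order grammar} is a finite set of rules
$A(x_1,\ldots,x_m)\mv{a}G$, where $a\in X$ and $G$ is a finite term with
variables among $x_1,\ldots,x_m$. Such a rule gives the \emph{moves}
$A(\vec V)\mv{a}G(\vec V)$ for all terms $\vec V$. Variables have no moves, and
moves create no variables. A \emph{path} is a sequence of consecutive moves.
We shall constantly use the following fact:
\begin{equation}\label{lift}
\parbox{0.8\textwidth}{if $E$ is not a variable, the moves of $E\sigma$ are
exactly the moves $E\sigma\mv{a}E'\sigma$ with $E\mv{a}E'$.}
\end{equation}

\subsection{Graphs and grammars}
\begin{theorem}\label{translation}
Given two rooted equational 1-graphs of finite out-degree, one can compute a
first-order grammar and two terms without variables which are bisimilar (in the
graph of moves) if and only if the two 1-graphs are.
\end{theorem}
This translation is known \cite{Cau95}; a full proof is given in the annex.
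From now on a grammar is fixed.

\section{Terms and levels}
\subsection{Levels}
The relation $\sim_0$ holds between all terms. We put $T\sim_{k+1}U$ if either
$T$ and $U$ are the same variable, or neither is a variable and each move of one
is answered by a move of the other with the same letter, the two results being
related by $\sim_k$. The $\sim_k$ form a decreasing sequence of equivalence
relations, decidable uniformly in $k$.

Let $\sim$ be their intersection. On terms without variables, $\sim$ is
bisimilarity. Indeed, every bisimulation is contained in every $\sim_k$.
Conversely $\sim$ is a bisimulation, because among the finitely many possible
answers to a move, one is correct for infinitely many $k$.

The \emph{level} of a pair is
$\lv(T,U)=\sup\{k\mid T\sim_kU\}\in\mathbb N\cup\{\infty\}$.

\begin{lemma}\label{levels}\leavevmode
\begin{enumerate}
\item If $\lv(T,U)<k$, $T\sim_kT'$ and $U\sim_kU'$, then $\lv(T',U')=\lv(T,U)$.
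\item If $T\sim_kU$ and $T$ reaches $T'$ in $p\le k$ moves, then $U$ reaches in
$p$ moves some $U'$ with $T'\sim_{k-p}U'$.
\item If $0<\lv(T,U)=k<\infty$, then neither term is a variable, and there are
moves $T\to T'$ and $U\to U'$ with $\lv(T',U')=k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 follows from transitivity, and point 2 from the definition. In point 3,
a variable has level $0$ or $\infty$ with any term. Since $T\not\sim_{k+1}U$,
some move has no answer within $\sim_k$. Since $T\sim_kU$, it has one within
$\sim_{k-1}$.\qed
\end{proof}

By point 3, a pair of finite level $k$ starts an \emph{optimal play}: two paths
$T_0\to\cdots\to T_k$ and $U_0\to\cdots\to U_k$, its \emph{left} and
\emph{right sides}, such that $\lv(T_i,U_i)=k-i$.

\subsection{Substitutions}
\begin{lemma}\label{cong}\leavevmode
\begin{enumerate}
\item If $E\sim_kF$, then $E\sigma\sim_kF\sigma$.
\item Suppose $x\sigma\sim_kx\tau$ for every variable $x$ reachable from $E$.
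Then $E\sigma\sim_kE\tau$. If $E$ is not a variable, then moreover
$E\sigma\sim_{k+1}E\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 is an induction on $k$ using (\ref{lift}). In point 2, the first
conclusion is trivial for $k=0$. For a given $k$, the first conclusion (for all
$E$) implies the second, by (\ref{lift}). The second for $k$ implies the first
for $k+1$, the case of a variable being the hypothesis.\qed
\end{proof}

\section{Constants}
Choose an integer $d\ge2$ such that
\begin{itemize}
\item all arities, and the sizes of all right-hand sides of rules, are at most
$d$;
\item whenever $A(x_1,\ldots,x_m)$ reaches $x_i$, it does so in fewer than $d$
moves.
\end{itemize}
Such a $d$ is computable. By (\ref{lift}), a path from $B(E_1,\ldots,E_m)$ to a
variable begins with an instance of a path from $B(\vec x)$ to some $x_j$, and
continues from $E_j$. Hence the pairs $(A,i)$ such that $A(\vec x)$ reaches
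$x_i$ form the least set $O$ with this property: $(A,i)\in O$ whenever the
right-hand side of a rule for $A$ has a branch to $x_i$ that leaves each node,
labelled $B$ say, through a child number $j$ with $(B,j)\in O$. One computes $O$
by saturation, and then finds the required paths by breadth-first search.

The only other constant is
\[ n=d^{\,d^6}. \]
From now on all terms have their variables among $x_1,\ldots,x_n$. There are
thus finitely many terms of each size.

For a set $\cS$ of terms closed under subterms, define
\[
\cS^0=\cS,\qquad
\cS^{h+1}=\cS\cup\{A(\vec V)\mid \mbox{all }V_i\in\cS^h\},\qquad
\cS^+=\cS^{d^5}.
\]
These sets increase with $h$, and they are finite if $\cS$ is. The following
estimates are immediate.
\begin{description}
\item[(H1)] The children of a term of $\cS^h$ belong to $\cS^{\max(h-1,0)}$.
\item[(H2)] If $G$ is finite and all $V_i\in\cS^h$, then
$G(\vec V)\in\cS^{h+|G|}$.
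\item[(H3)] A move increases the size by at most $d$, and leads from $\cS^h$
into $\cS^{h+d}$.
\end{description}

\section{Elimination}
If a substitution raises the level of a pair, then one of the substituted terms
can be expressed, up to a high level, through the others.

\begin{lemma}\label{elim}
Let $e\ge0$ and $\ell\ge1$. Suppose that $|E|,|F|\le s$, that
$E\not\sim_{e+1}F$, and that $E\sigma\sim_{\ell+e}F\sigma$. Then there are a
variable $x$ occurring in $E$ or $F$, and a term $R$ containing only the other
variables of $E$ and $F$, such that
\[ |R|\le s+de\qquad\mbox{and}\qquad x\sigma\sim_\ell R\sigma. \]
\end{lemma}
\begin{proof}
We use induction on $e$.

\smallskip\noindent{\bf Case 1}: one of the terms is a variable, say $E=x$.
Then $F\neq x$ and $x\sigma\sim_\ell F\sigma$. If $x$ does not occur in $F$,
take $R=F$. Otherwise $F$ is not a variable. In the graph of $F$, redirect to
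the root all arcs entering $x$. This gives a term $R$ without $x$ such that
$|R|\le|F|$ and $R=F[x/R]$. If $x\sigma\sim_iR\sigma$ for some $i<\ell$, then
Lemma~\ref{cong}(2) yields
\[ x\sigma\sim_{i+1}F\sigma\sim_{i+1}F[x/R]\sigma=R\sigma. \]
Starting from $i=0$, we obtain $x\sigma\sim_\ell R\sigma$.

\smallskip\noindent{\bf Case 2}: neither term is a variable.
Some move, say $E\mv{a}E'$, has no answer within $\sim_e$. By (\ref{lift}),
there is a move $F\mv{a}F'$ with $E'\sigma\sim_{\ell+e-1}F'\sigma$. We have
$E'\not\sim_eF'$, so $e\ge1$. Apply the induction hypothesis to $E',F'$, whose
sizes are at most $s+d$.\qed
\end{proof}

\section{Path analysis}
\subsection{Spines}
Consider a path $W_0\to W_1\to\cdots$. It \emph{stalls} at time $i$ if none of
$W_{i+1},\ldots,W_{i+d}$ is a child of $W_i$. We use this word only when these
$d$ further terms exist.

The \emph{spine} of the path between times $q\le p$ is the sequence
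$q=q_0<q_1<\cdots<q_j\le p$, continued as long as possible, in which $q_{i+1}$
is the first time after $q_i$ at which the path is at a child of $W_{q_i}$.
Thus $W_{q_i}$ is a subterm of $W_q$ of depth $i$.

\begin{lemma}\label{spine}\leavevmode
\begin{enumerate}
\item If $q_j<p$ and $W_{q_j}=A(\vec S)$, then $W_p=G(\vec S)$ for a finite term
$G$ that is reachable from $A(\vec x)$ and has size at most $d(p-q_j)$.
\item Suppose that the path does not stall at any time in $[q,p)$. Then
$j\ge\lfloor(p-q)/d\rfloor$. If moreover $W_q\in\cS^h$, then
$W_p\in\cS^{h'+d^2}$, where $h'=\max(h-\lfloor(p-q)/d\rfloor,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. No $S_i$ is visited during $(q_j,p]$. By (\ref{lift}), this part of the path
is an instance of a path from $A(\vec x)$. The first move of the latter gives a
term of size at most $d$, and each further move adds at most $d$.

2. Here $q_{i+1}-q_i\le d$ for $i<j$, and $p-q_j<d$. Hence $p-q<(j+1)d$. Apply
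(H1) along the spine, and (H3) to the remaining moves.\qed
\end{proof}

\subsection{Balancing}
A \emph{head} is a finite term of size at most $d^2$ with variables among
$x_1,\ldots,x_d$. When one side of an optimal play stalls, it can be rebuilt
from a head and from terms close to the other side.

\begin{lemma}\label{balance}
Suppose that one side of an optimal play stalls at time $p$, and let $(W_i)$ be
the other side. Then there are a head $G$ and terms $V_0,\ldots,V_d$, each
reachable from $W_p$ in at most $d$ moves, such that
$(G(V_1,\ldots,V_d),V_0)$ has the same level as the play at time $p+d$.
\end{lemma}
\begin{proof}
Let $(T_i)$ be the stalling side, $T_p=A(\vec S)$ and $\ell=\lv(T_p,W_p)\ge d$.
By Lemma~\ref{spine}(1), $T_{p+d}=G(\vec S)$ for a head $G$ reachable from
$A(\vec x)$.

If $G$ reaches $x_i$, then so does $A(\vec x)$, and therefore $T_p$ reaches
$S_i$ in fewer than $d$ moves. By Lemma~\ref{levels}(2), $W_p$ reaches in as
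many moves some $V_i\sim_{\ell-d+1}S_i$. For the other $i\in[1,d]$ put
$V_i=W_p$, and put $V_0=W_{p+d}$. Lemma~\ref{cong}(2) gives
$G(V_1,\ldots,V_d)\sim_{\ell-d+1}T_{p+d}$. Since $\lv(T_{p+d},V_0)=\ell-d$,
Lemma~\ref{levels}(1) concludes the proof.\qed
\end{proof}

\subsection{Descent}
Suppose that a level $k$ occurs in $\cS^+$ but the levels just below it do not.
We show that such lower levels then occur among small combinations of $n$ fixed
terms.

\begin{lemma}\label{descent}
Let $\cS$ be closed under subterms, and let $T,U\in\cS^+$ have finite level $k$.
There is a substitution $\sigma$ with the following property. Let $t\ge1$ be
such that $nt\le k$ and
\begin{equation}\label{gap}
\mbox{no pair of terms of $\cS^+$ has its level in $[k-nt,k)$.}
\end{equation}
Then there are terms $E,F$ of size at most $nt$ with
$\lv(E\sigma,F\sigma)\in[k-nt,k-t)$.
\end{lemma}
\begin{proof}
{\bf 1. The substitution.}
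The terms $T$ and $U$ have at most $2d^{\,d^5+d+2}\le n$ subterms of depth at
most $d^5+d+1$. Let $\sigma$ map the variables onto these subterms.

Call a path \emph{tame} if it starts at $T$ or $U$, and either avoids $\cS$ or
makes at most $d$ moves after its first visit to $\cS$. Let $N_r$ be the set of
ends of tame paths of length at most $r$. We claim that every $V\in N_r$
satisfies
\begin{equation}\label{tame}
V\in\cS^{d^5+dr}\qquad\mbox{and}\qquad
V=H\sigma\ \mbox{ for some $H$ with }|H|\le1+dr.
\end{equation}
The first part is (H3). By (H1), the subterms of depth $d^5$ of $T$ and $U$
belong to $\cS$. So the spine of a tame path stops at depth at most $d^5+d$.
Its last term and the children of that term are values of $\sigma$, and
Lemma~\ref{spine}(1) gives the second part.

\smallskip\noindent{\bf 2. An extremal pair.}
Call $r\ge0$ \emph{good} if
\[
\lv(G(V_1,\ldots,V_d),V_0)=k-r
\quad\mbox{for some head $G$ and }V_0,\ldots,V_d\in N_r.
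\]
The pair $(T,U)$, with the head $x_1$, shows that $0$ is good. Let $r$ be the
largest good integer not exceeding $t$. Take an optimal play from a pair
$(G(\vec V),V_0)$ as above, with the head on the left side. Put
\[ h=2d^5+dt,\qquad P=d^3+dh. \]
Then
\begin{equation}\label{length}
r+P+d\le(1+d+d^2+d^3+2d^6)\,t\le d^8t\le nt\le k,
\end{equation}
so the play has at least $P+d$ moves. By (\ref{tame}), (H2) and (H3), both its
terms at time $d^3$ belong to $\cS^{d^5+dr+d^2+d^4}\subseteq\cS^h$.

\smallskip\noindent{\bf 3. A stall.}
Call a stall \emph{usable} if it is on the left side, or if it occurs at a time
$\ge d^3$. (The delay lets the left side get rid of its head.) If there were no
usable stall before time $P$, then by Lemma~\ref{spine}(2) both terms at time
$P$ would belong to $\cS^{d^2}$. Their level is $k-r-P$, which contradicts
(\ref{gap}).

So take a usable stall at the earliest possible time $p<P$, and let $(W_i)$ be
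the other side. This side does not stall during $[d^3,p)$. Moreover
\[ W_b\in N_r\quad\mbox{for some }b\le\min(p,d^3). \]
For the right side, take $b=0$. If $(W_i)$ is the left side, then $p\ge d^3$ and
this side does not stall before time $d^3$. By Lemma~\ref{spine}(2), its spine
between times $0$ and $d^3$ reaches depth $d^2$. The branches of $G$ are shorter
than that, so the spine passes through one of the $V_i$.

Let $\pi$ be a tame path of length at most $r$ to $W_b$, followed by
$W_b\to\cdots\to W_p$. Put $r'=r+p+d$, so that $r<r'\le d^8t$ by (\ref{length}).
Lemma~\ref{balance} gives a head $G'$ and terms $V'_0,\ldots,V'_d$, reachable
from $W_p$ in at most $d$ moves, such that
\begin{equation}\label{newpair}
\lv(G'(V'_1,\ldots,V'_d),V'_0)=k-r'\in[k-nt,k).
\end{equation}

\noindent{\bf 4. The path $\pi$ avoids $\cS$.}
Suppose not. If $\pi$ visits $\cS$ no later than at $W_{\min(p,d^3)}$, put
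$q=\min(p,d^3)$. The first visit is then at most $d+d^3$ moves before $W_q$.
Otherwise choose $q\in(d^3,p]$ with $W_q\in\cS$. In both cases
$W_q\in\cS^{d^4+d^2}$, and $(W_i)$ does not stall during $[q,p)$.

Lemma~\ref{spine}(2) gives $W_p\in\cS^{d^4+2d^2}$. By (H3) and (H2), both terms
of the pair (\ref{newpair}) belong to $\cS^{d^4+4d^2}\subseteq\cS^+$. This
contradicts (\ref{gap}).

\smallskip\noindent{\bf 5. Conclusion.}
Since $\pi$ avoids $\cS$, its extensions by at most $d$ moves are tame. Hence
every $V'_i$ belongs to $N_{r'}$, and $r'$ is good. The maximality of $r$ forces
$r'>t$. Using (\ref{tame}), write $V'_i=H_i\sigma$, and put
$E=G'(H_1,\ldots,H_d)$ and $F=H_0$. By (\ref{size}), their sizes are at most
$d^2+d(1+dr')\le3d^{10}t\le nt$. By (\ref{newpair}),
$\lv(E\sigma,F\sigma)=k-r'\in[k-nt,k-t)$.\qed
\end{proof}

\section{Termination}
\subsection{The stopping rule}
For $t\ge1$, let $\cL_t$ be the finite set $\cS^+$, where $\cS$ is the set of
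terms of size at most $2nt$. Let $e_k(t)$ be the largest level smaller than $k$
of a pair of terms of $\cL_t$, or $0$ if there is none. Put
\[ f_k(t)=3n\,(t+e_k(t)). \]
This is computable from $k$, $t$ and the grammar, since it involves only
$\sim_1,\ldots,\sim_k$ on $\cL_t$. We write $f_k^{\,j}$ for the $j$-th iterate
of $f_k$.

\begin{theorem}\label{stop}
If $t\ge1$ and $f_k^{\,n+1}(t)<k$, then $\sim_k$ and $\sim$ coincide on the
terms of size at most $t$.
\end{theorem}
\begin{proof}
Put $t_j=f_k^{\,j}(t)$ and $e_j=e_k(t_j)$. Thus
\[ t_{j+1}=3n(t_j+e_j),\qquad t_0<t_1<\cdots<t_{n+1}<k. \]
It suffices to prove that \emph{no pair of $\cL_{t_n}$ has level exactly $k$}.
Indeed, $f_{k+1}$ then agrees with $f_k$ at $t_0,\ldots,t_n$, so the hypothesis
holds for $k+1$ with the same numbers $t_j$. By induction, no pair of
$\cL_{t_n}$ has a finite level $\ge k$.

Suppose that some pair of $\cL_{t_n}$ has level $k$, and let $\sigma$ be given
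by Lemma~\ref{descent}. For $j\le n$ we have $k-nt_j>t_{n+1}-nt_n>e_n$, so
condition (\ref{gap}) holds for $t_j$. We construct substitutions
$\theta_0,\ldots,\theta_{n+1}$ such that
\begin{description}
\item[(a)] at most $n-j$ variables occur in $x_1\theta_j,\ldots,x_n\theta_j$;
\item[(b)] $|y\theta_j|\le t_j$ and $y\theta_j\sigma\sim_{k-t_j}y\sigma$ for
every variable $y$.
\end{description}
For $j=n+1$, condition (a) is absurd, and the proof will be complete.

Let $\theta_0$ be the identity, and suppose that $\theta_j$ has been
constructed, with $j\le n$. Lemma~\ref{descent} gives $E,F$ of size at most
$nt_j$ with $\lv(E\sigma,F\sigma)\in[k-nt_j,k-t_j)$. Put $E'=E\theta_j$ and
$F'=F\theta_j$. By (\ref{size}), these terms have size at most $2nt_j$, so they
belong to $\cL_{t_j}$. By (b) and Lemmas~\ref{cong}(2) and~\ref{levels}(1),
\[ \lv(E'\sigma,F'\sigma)=\lv(E\sigma,F\sigma)\in[k-nt_j,k-t_j). \]
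By Lemma~\ref{cong}(1), $\lv(E',F')<k$. Hence $\lv(E',F')\le e_j$, by the
definition of $e_j$. On the other hand,
\[ \lv(E'\sigma,F'\sigma)\ge k-nt_j\ge(k-t_{j+1})+e_j. \]

So Lemma~\ref{elim} applies, with $e=e_j$ and $\ell=k-t_{j+1}$. It gives a
variable $x$ of $E'$ or $F'$, and a term $R$ over their other variables, with
$|R|\le2nt_j+de_j$ and $x\sigma\sim_{k-t_{j+1}}R\sigma$. Put
$\theta_{j+1}=\theta_j[x/R]$. The variable $x$ disappears and no new one
appears, which gives (a). For (b), we have
$|y\theta_{j+1}|\le t_j+2nt_j+de_j\le t_{j+1}$ and, by Lemma~\ref{cong}(2),
\[ y\theta_{j+1}\sigma\sim_{k-t_{j+1}}y\theta_j\sigma\sim_{k-t_j}y\sigma. \]
This completes the construction.\qed
\end{proof}

\subsection{Decidability}
\begin{theorem}\label{main}
One can decide whether two rooted equational 1-graphs of finite out-degree are
bisimilar.
\end{theorem}
\begin{proof}
By Theorem~\ref{translation}, it is enough to solve the following problem.
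\begin{description}
\item[Instance:] a first-order grammar and two terms $T,U$ without variables.
\item[Question:] does $T\sim U$ hold?
\end{description}
Compute $d$, $n$ and $t=\max(|T|,|U|)$. Try $k=1,2,\ldots$ until
$f_k^{\,n+1}(t)<k$, and then answer ``yes'' if and only if $T\sim_kU$. The
answer is correct by Theorem~\ref{stop}.

To see that the search ends, define $f_\infty$ like $f_k$, but taking all finite
levels into account. Its values are finite because every $\cL_s$ is finite. It
is nondecreasing, and $f_k\le f_\infty$ for all $k$. So the test succeeds as
soon as $k>f_\infty^{\,n+1}(t)$.\qed
\end{proof}

\section*{ANNEX}
We prove Theorem~\ref{translation}. Take the disjoint union of the two systems.
Add an unknown $u_0$ of type $0$ whose right-hand side has two vertices
$v_0,v'_0$, each carrying one hyperedge, labelled by the unknown that defines
the corresponding 1-graph. Then $\Gamma_{u_0}$ is the disjoint union of the two
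graphs, and $v_0,v'_0$ are their roots. Discard the unknowns that are not used
in building $\Gamma_{u_0}$.

\subsubsection{Merging}
Suppose that the $i$-th and $j$-th sources of $K_w$ coincide, while the $i$-th
and $j$-th vertices of some hyperedge labelled $w$ do not. Merge these two
vertices. This does not change the solution, where they are identified anyway.
Repeat as long as possible; the number of vertices decreases each time.

Now, in the construction of $\Gamma_u$, each source of a copy other than the
first is glued to exactly one vertex of the parent copy. Following these gluings
upwards, we see that each vertex of $\Gamma_u$ has a unique highest
representative. It is a vertex of the first copy or a non-source vertex of
another copy, and all other representatives lie in copies below it.

\subsubsection{Names}
For each non-source vertex $v$ of $K_u$, take a nonterminal $A_v$ of arity
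$m(u)$ and put $[v]=A_v(x_1,\ldots,x_{m(u)})$. For a source $v$, put $[v]=x_j$,
where $j$ is least such that $v$ is the $j$-th source. For a hyperedge $\eta$
with vertices $v_1,\ldots,v_m$, let $\rho_\eta$ be the substitution
$x_j\mapsto[v_j]$.

A copy in $\Gamma_u$ is reached from the first one through a sequence of
hyperedges $\eta_1,\ldots,\eta_r$. Give its vertex $v$ the \emph{name}
$[v]\rho_{\eta_r}\cdots\rho_{\eta_1}$. Thanks to the merging, glued vertices get
the same name. So every vertex $z$ of $\Gamma_u$ has a well-defined name $[z]$,
which is a finite term.

\subsubsection{Rules}
For every vertex $v$ of $K_u$, let
\[ D(v)=\{(a,[z])\mid(v,a,z)\mbox{ is an edge of }\Gamma_u\}. \]
This set is finite. Indeed, any copy of $K_u$ in $\Gamma_{u_0}$ induces a map
$\Gamma_u\to\Gamma_{u_0}$ that preserves edges and identifies only sources, and
$\Gamma_{u_0}$ has finite out-degree.

The sets $D(v)$ form the least family satisfying these two conditions:
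\begin{itemize}
\item $(a,[v'])\in D(v)$ for every edge $(v,a,v')$ of $K_u$;
\item if $v$ is the $j$-th vertex of a hyperedge $\eta$ labelled $w$, if $v'$ is
the $j$-th source of $K_w$, and if $(a,G)\in D(v')$, then
$(a,G\rho_\eta)\in D(v)$.
\end{itemize}
This follows by induction on the depth of the copy that contains an edge. As the
sets are finite, saturation computes them in finitely many steps. The grammar
consists of the rules $[v]\mv{a}G$, for $v$ a non-source vertex and
$(a,G)\in D(v)$.

\subsubsection{Correctness}
Let $y$ be a vertex of $\Gamma_{u_0}$. Since $u_0$ has type $0$, the highest
representative of $y$ is a non-source vertex $v$ of a copy of some $K_u$. The
edges leaving $y$ are exactly the images of the edges leaving $v$ in $\Gamma_u$,
under the map $\Gamma_u\to\Gamma_{u_0}$ induced by this copy. This map acts on
names by a single substitution $\rho$, and $[y]=[v]\rho$.

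Hence the moves of $[y]$ are exactly the moves $[y]\mv{a}[z]$ for the edges
$(y,a,z)$. In other words, $y\mapsto[y]$ is a bisimulation. The two roots are
therefore bisimilar if and only if the terms $[v_0]$ and $[v'_0]$, which have no
variables, are bisimilar.\qed

\end{document}
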